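\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tY}{\tilde Y}
\newcommand{\tW}{\tilde W}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\begin{document}

\title{Improving on the Cut-Set Bound via a Single Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete memoryless symmetric primitive relay channel. Wu, \"Ozg\"ur and Xie proved two upper bounds on its capacity that improve on the cut-set bound, using the blowing-up lemma and the geometry of typical sets. We give one short, self-contained proof of both bounds, with the same constants. The idea is to replace the destination's observation by a noisy copy of the relay's observation that has the same joint distribution with the relay's message. The copy is built letter by letter, and the only inequalities needed are those of Pinsker, Jensen and Fano and data processing.

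As an application, we recover the third result of Wu, \"Ozg\"ur and Xie, a lower bound on the critical relay rate in Cover's problem for binary symmetric channels. The proof takes a few lines and gives a larger bound than theirs.
\end{abstract}

\section{Introduction}

The capacity of the relay channel \cite{vdM} is unknown in general, and for a long time the main converse was the cut-set bound of Cover and El Gamal \cite{CEG}. Its weakness already shows in the primitive relay channel, where the relay reaches the destination through a separate noiseless link. Zhang \cite{Zhang} used the blowing-up lemma to prove that the bound can be loose for this model, and Xue \cite{Xue} obtained a computable gap.

Wu, \"Ozg\"ur and Xie \cite{WOX} then proved two explicit bounds for the symmetric case. Their proofs pass to many independent repetitions of a fixed composition code, blow up the resulting typical sets, and convert the outcome into entropy inequalities, with a separate conversion for each bound. An additional analysis of intersecting Hamming spheres gives a lower bound for a problem of Cover \cite{Cover}. Later work obtained related converses from reverse hypercontractivity \cite{LO}, from auxiliary random variables \cite{EGN}, and, for Gaussian channels, from optimal transport \cite{BWO}.

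In this paper we derive all three results of \cite{WOX} from one elementary construction. We pass the relay's observation through an artificial channel. Its output is close to the relay's observation in Hamming distance, and has the same joint distribution with the relay's message as the destination's observation. The first bound of \cite{WOX} then follows from Fano's inequality and the second from data processing. We use no typical sets, code repetitions, fixed composition codes or concentration theorems.

The letter-by-letter coupling behind the construction is due to Marton \cite{Marton}, and we include its short proof. Polyanskiy and Wu \cite{PW} used it to compare entropies in converses for interference channels. The closest work in method is that of Bai, Wu and \"Ozg\"ur \cite{BWO}, who apply a transportation inequality conditionally to the Gaussian relay channel. Our addition is to regenerate the coupled sequence from the relay's observation alone. This creates a Markov chain, and the chain is what makes the second bound and the application to Cover's problem short. Regenerating a variable to force conditional independence is itself a familiar device \cite{ZY}; here it replaces the summation over jointly typical codewords in \cite{WOX}.

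\subsection{Organization of the Paper}
Section \ref{S:model} fixes the model. Section \ref{S:existing} states the bounds of \cite{WOX} and discusses the existing proofs. Section \ref{S:new} states one bound that contains them, and Section \ref{S:BSC} specializes it to binary symmetric channels. The proofs are in Sections \ref{S:proofmain}--\ref{S:proofBSC}, and Section \ref{S:conclusion} concludes.

\section{Channel Model}\label{S:model}

Let $W(\omega|x)$ be a channel from a finite alphabet $\Omega_X$ to a finite alphabet $\Omega$, with $|\Omega|\ge2$. In the symmetric primitive relay channel, an input $X$ produces an output $Y$ at the destination and an output $Z$ at the relay with probability $W(y|x)W(z|x)$, independently across channel uses.

A code of length $n$ and rate $R$ maps a message, uniform over $2^{nR}$ values, to a codeword $X^n$. The relay sends an index $I_n=f_n(Z^n)$ taking at most $2^{nR_0}$ values, and the destination estimates the message from $(Y^n,I_n)$. A rate is achievable if the error probability can be made to vanish as $n\to\infty$, and $C(R_0)$ is the supremum of the achievable rates. We write $C_{XYZ}=\max_{p(x)}I(X;Y,Z)$.

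Information is measured in bits, $h$ is the binary entropy function, and $r*s=r(1-s)+s(1-r)$. We put
\[
d(a)=\sqrt{\frac{a\ln2}{2}},\qquad v(r)=h(r)+r\log(|\Omega|-1).
\]
With $\|\mu-\nu\|=\frac12\sum_\omega|\mu(\omega)-\nu(\omega)|$, Pinsker's inequality reads $\|\mu-\nu\|\le d(D(\mu\|\nu))$. Fano's inequality reads $H(A|B)\le v(\Pr(A\ne B))$ for $\Omega$-valued $A$ and $B$. Both are in \cite{CT}.

\section{Existing Upper Bounds for Primitive Relay Channels}\label{S:existing}

The cut-set bound \cite{CEG} says that an achievable rate satisfies $R\le I(X;Y,Z)$ and $R\le I(X;Y)+R_0$ for some $p(x)$. The two bounds of \cite{WOX} subtract a penalty $a$ from the second constraint, and add a third constraint that limits the rate when $a$ is small.

\begin{theorem}[{\cite[Theorem 4.1]{WOX}}]\label{T:first}
Let $a^*=\frac{2}{\ln2}\big(\frac{|\Omega|-1}{|\Omega|}\big)^2$. For every achievable rate $R$ there are $p(x)$ and $a\in[0,\min\{R_0,H(Z|X),a^*\}]$ with
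\[
R\le\min\big\{I(X;Y,Z),\ \ I(X;Y)+R_0-a,\ \ I(X;Y)+v(d(a))-a\big\}.
\]
\end{theorem}

The second bound involves the quantity
\begin{equation}\label{E:Delta}
\Delta(p,d)=\max_{\tW}\ \big[H(\tW|p)+D(\tW\|W|p)-H(W|p)\big]\in[0,\infty].
\end{equation}
Here the conditional entropies and the conditional divergence are averaged over $p(x)$, and $\tW$ ranges over the channels with $\sum_xp(x)\|\tW(\cdot|x)-W(\cdot|x)\|\le d$.

\begin{theorem}[{\cite[Theorem 4.2]{WOX}}]\label{T:second}
For every achievable rate $R$ there are $p(x)$ and $a\in[0,\min\{R_0,H(Z|X)\}]$ with
\[
R\le\min\big\{I(X;Y,Z),\ \ I(X;Y)+R_0-a,\ \ I(X;Y)+\Delta(p,d(a))\big\}.
\]
\end{theorem}

Two other routes to bounds of this kind are known for discrete channels. Liu and \"Ozg\"ur \cite{LO} give a short argument that rests on the reverse hypercontractivity theorem of Mossel, Oleszkiewicz and Sen \cite{MOS}. It yields an analogue of Theorem \ref{T:first} in which $v(d(a))$ is replaced by a different function, of smaller order as $a\to0$. Theorem \ref{T:second} is not derived there. El Gamal, Gohari and Nair \cite{EGN} use the Csisz\'ar--K\"orner--Marton sum identity, with an auxiliary variable made of the relay's message, the past of $Z^n$ and the future of $Y^n$. Their bound is an optimization over this variable, so an explicit formula requires a further evaluation. They carry this out for binary symmetric channels, where it improves on \cite{WOX}.

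The proof below needs neither a functional inequality on $\Omega^n$ nor an optimization over an auxiliary variable, and it reaches the explicit formulas of both theorems directly. Its purpose is simplicity; we do not claim that our bound is tighter than those of \cite{LO} or \cite{EGN}.

\section{A Unified Upper Bound for Symmetric Primitive Relay Channels}\label{S:new}

\subsection{Improving on the Cut-Set Bound}
Since $I_n$ and $Y^n$ are independent given $X^n$,
\begin{equation}\label{E:split}
I(X^n;Y^n,I_n)=I(X^n;Y^n)+H(I_n|Y^n)-H(I_n|X^n).
\end{equation}
Following \cite{WOX}, we set $H(I_n|X^n)=na_n$ and seek to bound $H(I_n|Y^n)$ in terms of $a_n$. This entropy depends only on the joint distribution of $I_n$ and $Y^n$. We may therefore replace $Y^n$ by any sequence $\tY^n$ that has the same joint distribution with $I_n$. We will choose $\tY^n$ to be a noisy version of $Z^n$ that differs from it, on average, in at most $n\,d(a_n)$ positions.

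\subsection{Via a Noisy Copy of $Z^n$}
In the following bound, $\tY$ is one letter of that sequence.

\begin{theorem}\label{T:main}
There are random variables $(X,Y,Z,\tY)$, with $\tY\in\Omega$ and joint distribution of the form $p(x)W(y|x)W(z|x)p(\tilde y|x,z)$, and a number $a\in[0,\min\{R_0,H(Z|X)\}]$, such that
\begin{equation}\label{E:delta}
\delta:=\Pr(\tY\ne Z)\le d(a)
\end{equation}
and
\begin{align}
C(R_0)&\le I(X;Y,Z)-I(Y;\tY|Z),\label{E:1}\\
C(R_0)&\le I(X;Y)+R_0-a,\label{E:2}\\
C(R_0)&\le I(X;Y)+H(Z|\tY)-a,\label{E:3}\\
C(R_0)&\le I(X;Y)+H(\tY|X)-H(Z|X).\label{E:4}
\end{align}
\end{theorem}

Inequality \eqref{E:3} gives Theorem \ref{T:first}, and \eqref{E:4} gives Theorem \ref{T:second}. In fact \eqref{E:4} shows that the divergence term in \eqref{E:Delta} can be deleted. This matters for channels such as the erasure channel, where that term makes $\Delta$ infinite. The term $I(Y;\tY|Z)$ in \eqref{E:1} is used only for Cover's problem.

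\section{Binary Symmetric Channel}\label{S:BSC}

Let $W$ be binary symmetric with crossover probability $p\in(0,1/2)$; the case $p>1/2$ reduces to this one by relabeling the outputs. Then $I(X;Y)\le1-h(p)$ and $C_{XYZ}=1+h(p*p)-2h(p)$. Since $\Pr(\tY\ne X)\le p+d(a)$, Fano's inequality bounds the last two terms of \eqref{E:4} by
\[
h\big(\min\{p+d(a),\tfrac12\}\big)-h(p).
\]
The corresponding term in \cite{WOX} is $d(a)\log\frac{1-p}{p}$ for $d(a)\le1-p$, which is the tangent to this concave function of $d(a)$ at zero.

\subsection{Cover's Problem on the Critical $R_0$}
Cover \cite{Cover} asked for the value of $R_0^*=\inf\{R_0:C(R_0)=C_{XYZ}\}$. The third result of \cite{WOX} is the second inequality below.

\begin{theorem}\label{T:BSC}
For the binary symmetric channel,
\[
R_0^*-\big[h(p*p)-h(p)\big]\ \ge\ \frac{2p^2}{\ln2}\ \ge\ \frac{2}{\ln2}\left(\frac{h(p*p)-h(p)}{(1-2p)\log\frac{1-p}{p}}\right)^2 .
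\]
\end{theorem}

As $p\to1/2$, the middle term tends to $0.7213\ldots$ and the last term, which is the bound of \cite[Theorem 5.1]{WOX}, tends to $0.1803\ldots$. The exact value $R_0^*=h(p*p)$ has since been found by Barnes, Wu and \"Ozg\"ur \cite{Barnes}; see \cite{EGN,Liu} for general channels. We do not use these results.

\section{Proof of Theorem \ref{T:main}}\label{S:proofmain}

Take a sequence of codes with $n\to\infty$, rates tending to $C(R_0)$, and error probabilities tending to zero. Fano's inequality gives
\begin{equation}\label{E:fano}
nC(R_0)\le I(X^n;Y^n,I_n)+o(n).
\end{equation}
Let $a_n=\frac1nH(I_n|X^n)$. The following lemma is proved in Section \ref{SS:lemma}.

\begin{lemma}\label{L:copy}
There is a random sequence $\tY^n\in\Omega^n$ such that
\begin{enumerate}
\item[(i)] $(X^n,Y^n)\leftrightarrow Z^n\leftrightarrow\tY^n$ is a Markov chain;
\item[(ii)] $(I_n,\tY^n)$ has the same distribution as $(I_n,Y^n)$;
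\item[(iii)] $\frac1n\sum_{t=1}^n\Pr(\tY_t\ne Z_t)\le d(a_n)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of \eqref{E:delta}--\eqref{E:4}}
Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and let $(X,Y,Z,\tY)=(X_T,Y_T,Z_T,\tY_T)$. By (i), $Y^n$ is independent of $(Z^n,\tY^n)$ given $X^n$, so this quadruple has a distribution of the required form. By (iii), it satisfies \eqref{E:delta} with $a=a_n$. We use the standard relations
\[
H(A^n|B^n)\le nH(A_T|B_T),\qquad H(Y^n|X^n)=H(Z^n|X^n)=nH(Z|X),
\]
of which the first holds for arbitrary sequences and the second by memorylessness. They give $I(X^n;Y^n)\le nI(X;Y)$. As $I_n$ is a function of $Z^n$ with at most $2^{nR_0}$ values, they also give $a_n\le\min\{R_0,H(Z|X)\}$.

For \eqref{E:1}, note that $H(Y^n|Z^n)=H(Y^n|Z^n,\tY^n)$ by (i). Hence
\begin{align}
I(X^n;Y^n,I_n)\le I(X^n;Y^n,Z^n)&=H(Z^n)+H(Y^n|Z^n,\tY^n)-2nH(Z|X)\nonumber\\
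&\le n\big[H(Z)+H(Y|Z,\tY)-2H(Z|X)\big],\label{E:bc}
\end{align}
and the bracket equals $I(X;Y,Z)-I(Y;\tY|Z)$.

For \eqref{E:2}--\eqref{E:4} we insert three estimates into \eqref{E:split}. The first is $H(I_n|Y^n)\le nR_0$. The second follows from (ii):
\[
H(I_n|Y^n)=H(I_n|\tY^n)\le H(Z^n|\tY^n)\le nH(Z|\tY).
\]
The third is
\begin{align*}
H(I_n|Y^n)-H(I_n|X^n)
&\le H(I_n|\tY^n)-H(I_n|X^n,\tY^n)&&\text{by (ii) and conditioning}\\
&=I(X^n;I_n|\tY^n)\\
&\le I(X^n;Z^n|\tY^n)&&\text{since }I_n=f_n(Z^n)\\
&=I(X^n;Z^n)-I(X^n;\tY^n)&&\text{by (i)}\\
&=H(\tY^n|X^n)-H(Z^n|X^n)&&\text{since }H(\tY^n)=H(Y^n)=H(Z^n)\\
&\le n\big[H(\tY|X)-H(Z|X)\big].
\end{align*}

Together with \eqref{E:fano}, these estimates prove \eqref{E:1}--\eqref{E:4} with $a=a_n$, up to an additive $o(1)$. The number $a_n$ and the distribution of $(X,Y,Z,\tY)$ lie in a fixed compact set, and all the conditions of the theorem are preserved under limits. Passing to a convergent subsequence finishes the proof.

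\subsection{Proof of Lemma \ref{L:copy}}\label{SS:lemma}
Two distributions $\mu,\nu$ on $\Omega$ have a \emph{maximal coupling}, whose coordinates differ with probability $\|\mu-\nu\|$: put mass $\min\{\mu(\omega),\nu(\omega)\}$ on each pair $(\omega,\omega)$ and match the remaining mass arbitrarily.

Let $\mu_t$ be the conditional distribution of $Z_t$ given $(X^n,I_n,Z^{t-1})$, and let $\nu_t=W(\cdot|X_t)$. Following Marton \cite{Marton}, consider a new experiment. First draw $(X^n,I_n)$ from its distribution. Then, for $t=1,\dots,n$ in turn, draw $(Z_t,U_t)$ from a maximal coupling of $\mu_t$ and $\nu_t$, evaluated at the values drawn so far.

Given everything drawn before step $t$, the letter $Z_t$ has distribution $\mu_t$ and the letter $U_t$ has distribution $\nu_t$. So $(X^n,I_n,Z^n)$ has its original distribution, and $(X^n,I_n,U^n)$ has the distribution of $(X^n,I_n,Y^n)$. By the chain rule,
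\[
\sum_{t=1}^n\E\,D(\mu_t\|\nu_t)=\E\log\frac{p(Z^n|X^n,I_n)}{p(Z^n|X^n)}=I(Z^n;I_n|X^n)=na_n .
\]
Pinsker's inequality and the concavity of $d$ now give
\[
\frac1n\sum_{t=1}^n\Pr(U_t\ne Z_t)=\frac1n\sum_{t=1}^n\E\|\mu_t-\nu_t\|\le d\Big(\frac1n\sum_{t=1}^n\E\,D(\mu_t\|\nu_t)\Big)=d(a_n).
\]
Thus $U^n$ has properties (ii) and (iii).

Finally, return to the original experiment and produce $\tY^n$ by passing $Z^n$ through the channel $p(u^n|z^n)$ just constructed, using fresh randomness. Then (i) holds, and $(Z^n,\tY^n)$ has the distribution of $(Z^n,U^n)$. Since $I_n$ is a function of $Z^n$, properties (ii) and (iii) depend only on this distribution, so they hold for $\tY^n$ as well.

\section{Proof of Theorems \ref{T:first} and \ref{T:second}}\label{S:proofWOX}

Take $(X,Y,Z,\tY)$ and $a$ from Theorem \ref{T:main}. For $R\le C(R_0)$, the first two constraints of each theorem follow from \eqref{E:1} and \eqref{E:2}. It remains to check the third.

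For Theorem \ref{T:first}, note that $v$ increases from $0$ to $\log|\Omega|$ on $[0,1-1/|\Omega|]=[0,d(a^*)]$. If $a\le a^*$, then Fano's inequality and \eqref{E:delta} give $H(Z|\tY)\le v(\delta)\le v(d(a))$, and \eqref{E:3} yields the claim. If $a>a^*$, replace $a$ by $a^*$. This only relaxes \eqref{E:2} and \eqref{E:3}, and $H(Z|\tY)\le\log|\Omega|=v(d(a^*))$.

For Theorem \ref{T:second}, let $\tW$ be the conditional distribution of $\tY$ given $X$. The pairs $(X,\tY)$ and $(X,Z)$ differ with probability $\delta$, so their distributions are within total variation distance $\delta\le d(a)$. Hence $\tW$ is admissible in \eqref{E:Delta} with $d=d(a)$. Since divergence is nonnegative, $H(\tY|X)-H(Z|X)\le\Delta(p,d(a))$, and \eqref{E:4} yields the claim.

\section{Proof of Theorem \ref{T:BSC}}\label{S:proofBSC}

Suppose that $C(R_0)=C_{XYZ}=1+h(p*p)-2h(p)$, and apply Theorem \ref{T:main}. As in \cite{WOX}, the aim is to show that crossover probabilities combine by the operation $*$ at this rate.

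Let $N=Y\oplus Z$ and $F=\tY\oplus Z$. These are Bernoulli variables with parameters $p*p$ and $\delta$. The right side of \eqref{E:1} is the bracket in \eqref{E:bc}, which is at most $1+H(N|F)-2h(p)$. Hence $H(N|F)\ge h(p*p)=H(N)$, so $N$ and $F$ are independent. Also, $Y\oplus X$ is Bernoulli with parameter $p$ and independent of $(X,\tY)$. Computing $\Pr(\tY\ne Y)$ in these two ways gives
\[
\delta*p*p=\Pr(\tY\ne X)*p .
\]
The map $r\mapsto r*p$ is strictly increasing, so $\Pr(\tY\ne X)=\delta*p$. Then \eqref{E:4} and Fano's inequality give
\[
1+h(p*p)-2h(p)\le1-h(p)+h(\delta*p)-h(p),
\]
that is, $h(\delta*p)\ge h(p*p)$. This forces $\delta\ge p$, since otherwise $\delta*p<p*p<1/2$. By \eqref{E:delta} we get $a\ge2p^2/\ln2$, and by \eqref{E:2},
\[
R_0\ge C_{XYZ}-(1-h(p))+a\ge h(p*p)-h(p)+\frac{2p^2}{\ln2}.
\]
This proves the first inequality. The second follows from the concavity of $h$:
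\[
0\le h(p*p)-h(p)\le(p*p-p)\,h'(p)=p(1-2p)\log\frac{1-p}{p}.
\]

\section{Conclusion}\label{S:conclusion}

We have derived the bounds of Wu, \"Ozg\"ur and Xie from one replacement of the destination's observation by a noisy copy of the relay's. The square root in these bounds comes from Pinsker's inequality, and the exponent $v$ of the Hamming ball comes from Fano's inequality. The construction of the copy uses the channel only through the product form of its transition law. It would be interesting to know whether a coupling adapted to the channel gives an equally short proof of the exact solution of Cover's problem.

\begin{thebibliography}{99}
\bibitem{vdM} E. C. van der Meulen, ``Three-terminal communication channels,'' \emph{Adv. Appl. Probab.}, vol. 3, 1971.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
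\bibitem{Zhang} Z. Zhang, ``Partial converse for a relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, 1988.
\bibitem{Xue} F. Xue, ``An upper bound on relaying over capacity based on channel simulation,'' arXiv:1210.6740, 2012.
\bibitem{WOX} X. Wu, A. \"Ozg\"ur, and L.-L. Xie, ``Improving on the cut-set bound via geometric analysis of typical sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 4, 2017; arXiv:1602.08540.
\bibitem{Cover} T. M. Cover, ``The capacity of the relay channel,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{LO} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 9, 2020; arXiv:1811.11303.
\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022; arXiv:2101.11139.
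\bibitem{BWO} Y. Bai, X. Wu, and A. \"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023; arXiv:2008.10249.
\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1504.04419.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz, and A. Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol. 23, 2013.
\bibitem{Barnes} L. P. Barnes, X. Wu, and A. \"Ozg\"ur, ``A solution to Cover's problem for the binary symmetric relay channel: Geometry of sets on the Hamming sphere,'' in \emph{Proc. Allerton Conf.}, 2017.
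\bibitem{Liu} J. Liu, ``Minoration via mixed volumes and Cover's problem for general channels,'' \emph{Probab. Theory Related Fields}, pp. 315--357, 2022; arXiv:2012.14521.
\end{thebibliography}

\end{document}
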